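\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\B{{\cal B}}
\def\K{{\cal K}}
\def\V{{\cal V}}
\def\be{\mathbf{e}}
\def\bw{\mathbf{w}}
\def\ve{\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\begin{center}
{\bf\Large Quantum AKS scheme on an elliptic curve\\ for face and Ruijsenaars models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the Heisenberg equations of the elliptic face models of type $A$ and of the
elliptic Ruijsenaars model by a Riemann-Hilbert problem in the spectral parameter.
The jump is the exponential of a quantum Lax matrix at time zero. Unlike the
factorization problem of Jur\v co and Schupp, the normalized problem has exactly one
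solution. Its monodromy gives the heights, or the particle coordinates, at time $t$.
For the Ruijsenaars model, with any number of particles and any of its Hamiltonians,
a linear version of the problem gives an explicit formula for the evolution of the
coordinates, a quantum analogue of Krichever's solution. The results hold for all
complex times on graphs with real step, and as power series in time for complex step.
\end{abstract}

\section{Introduction}

The Adler-Kostant-Symes (AKS) method solves a classical Lax equation by factorizing
the exponential of a function of the initial Lax matrix \cite{Adl,Kos,Sym,RS}.
Quantum Lax equations arise from $R$-matrices \cite{Mai}, and Jur\v co and Schlieker
\cite{JSl} found a quantum factorization theorem for Hopf algebras. Jur\v co and
Schupp \cite{JS} extended it to face Hopf algebras \cite{Hay} and elliptic quantum
groups \cite{Fel}, with face models and the Ruijsenaars model as applications.

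Write $O(t)=e^{tH}Oe^{-tH}$, so that physical times are imaginary values of $t$. The
theorem of \cite{JS} attaches to a Hamiltonian $H$ two operators $m_\pm$ that commute
with each other and with the Lax operator $L$. It states that
$g_\pm=e^{tH}e^{-tm_\pm}$ satisfy
\[
g_+^{-1}g_-=\exp t(m_+-m_-),\qquad L(t)=g_\pm L\,g_\pm^{-1}.
\]
The factorization problem does not, however, determine the motion. The pair
$e^{-tm_\pm}$ solves the same problem and leaves $L$ constant. The two pairs differ by
$e^{tH}$, which is the operator one is trying to find.

For factorizable Hopf algebras, Appendix~2 of \cite{JSl} proposes a rule that selects
the correct pair. It also remarks that for Yangian doubles the factors can be
characterized by analyticity on the Riemann sphere. We take up this idea in the
elliptic, dynamical case. There the quasi-periodicity of $g_-$ involves the coordinates
at time $t$ and is itself unknown. We show that the problem determines it.

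Our main example is the Ruijsenaars model \cite{Rui}, with Hamiltonians
\begin{equation}\label{Hk}
H_k=\sum_{|I|=k}\ \prod_{j\in I,\,l\notin I}
\frac{\theta(x_j-x_l+\gamma)}{\theta(x_j-x_l)}\ T_I ,\qquad k=1,\dots,N.
\end{equation}
Here $\gamma$ is the coupling, and $T_I$ shifts the $x_j$ with $j\in I$ by $\eta$. We
shall prove that
\begin{equation}\label{intro}
\prod_{j=1}^N\frac{\theta(x_j(t)-y+\gamma)}{\theta(x_j(t)-y)}
=-\frac{\theta(\gamma)}{\theta'(0)}\ \bw\,\psi(-N\gamma)\,\be .
\end{equation}
In this formula $\bw$ and $\be$ are an explicit row and column, and $\psi(u)$ is the
unique solution of a \emph{linear} Riemann-Hilbert problem posed in terms of operators
at time zero. We give $\psi$ as a series of iterated residues.

In the classical case this kind of solution is due to Krichever \cite{Kri} and
Krichever and Zabrodin \cite{KZ}; Li \cite{Li} treated classical dynamical
$r$-matrices by factorization on groupoids. On the quantum side, Hasegawa \cite{Has}
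gave a Lax matrix for (\ref{Hk}). Chalykh \cite{Cha} constructed Lax pairs for all the
$H_k$, and for other root systems, by restricting elliptic Cherednik operators
\cite{KH} to partially symmetric functions, in line with \cite{NS}. We use his method
in the appendix, and the existence of Lax pairs is not claimed as new. The vectors
$\bw,\be$ play the role of the ``sum to zero'' condition of \cite{UHW,Cha}.
Heisenberg solutions for the rational Calogero systems were found by Odake and Sasaki
\cite{OS}. We know of no earlier uniquely solvable factorization problem for the
quantum elliptic models, and of no earlier formula like (\ref{intro}).

\paragraph{\it Remark:} The main theorem needs a spectral parameter on an elliptic
curve, so it does not apply to every face Hopf algebra. We verify its hypotheses for the
two classes of models considered in \cite{JS}. For non-real $\eta$ we make no claim of
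convergence in $t$.

\subsection{Theta functions}

Let $\im\tau>0$, $\Gamma=\Z+\tau\Z$ and $p=e^{2\pi i\tau}$. The odd Jacobi theta
function has simple zeros on $\Gamma$ and satisfies $\theta(u+1)=-\theta(u)$ and
$\theta(u+\tau)=-e^{-\pi i\tau-2\pi iu}\theta(u)$. Put
\[
\phi(u,z)=\frac{\theta'(0)\theta(u+z)}{\theta(u)\theta(z)},\qquad
\kappa=\frac{\theta(\gamma)}{\theta'(0)},\qquad
a(z)=\frac{\theta(z+\gamma)}{\theta(z)}=\kappa\,\phi(\gamma,z).
\]
The function $\phi$ is symmetric, is $1$-periodic in both arguments and has residue
$1$ at $u=0$. Moreover $\phi(u+\tau,z)=e^{-2\pi iz}\phi(u,z)$ and
$\phi(-u,-z)=-\phi(u,z)$. For $k\gamma\notin\Gamma$ we have the well-known expansion
\begin{equation}\label{pf}
\prod_{l=1}^k a(z_l-y)=\kappa\sum_{j=1}^k\phi(k\gamma,z_j-y)\prod_{l\ne j}a(z_l-z_j).
\end{equation}
Indeed, the difference of the two sides is entire and $1$-periodic in $y$, and is
multiplied by $e^{2\pi ik\gamma}\notin p^{\Z}$ under $y\mapsto y+\tau$. So all its
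Fourier coefficients vanish.

\subsection{Boltzmann weights}

For face models let $\eta$ be real and not an integer. We consider two sets of heights
$\lambda\in\C^N$:
\begin{itemize}
\item the \emph{unrestricted} set $\lambda^\circ+\eta\Z^N$, where
$\im(\lambda^\circ_i-\lambda^\circ_j)\notin\Z\im\tau$ for $i\ne j$;
\item the \emph{restricted} set of $\lambda\in\eta\Z^N$ with
$\lambda_1>\dots>\lambda_N>\lambda_1-1$, where $\eta=1/(N+\ell)$ and $\ell$ is a
positive integer.
\end{itemize}
An edge goes from $\lambda$ to $\mu=\lambda+\eta\ve_i$, where $\ve_i$ is a standard
basis vector. We assign to it the number $x(\lambda,\mu)=\lambda_i$.

A face has a top edge $(\lambda,\mu)$, a bottom edge $(\lambda',\mu')$ and vertical
edges $(\lambda,\lambda')$, $(\mu,\mu')$. With $i\neq j$ and
$\lambda_{ij}=\lambda_i-\lambda_j$, its weight $W(\lambda,\mu;\lambda',\mu'|v)$ is
\[
\begin{array}{cl}
\dfrac{\theta(v+\eta)}{\theta(v)}
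 &\text{if }\mu=\lambda'=\lambda+\eta\ve_i,\ \ \mu'=\lambda+2\eta\ve_i,\\[2.5ex]
\dfrac{\theta(\eta)\theta(\lambda_{ij}-v)}{\theta(v)\theta(\lambda_{ij})}
 &\text{if }\mu=\lambda'=\lambda+\eta\ve_i,\ \ \mu'=\lambda+\eta\ve_i+\eta\ve_j,\\[2.5ex]
\dfrac{\theta(\lambda_{ij}+\eta)}{\theta(\lambda_{ij})}
 &\text{if }\mu=\lambda+\eta\ve_j,\ \ \lambda'=\lambda+\eta\ve_i,\ \
 \mu'=\lambda+\eta\ve_i+\eta\ve_j,
\end{array}
\]
and zero otherwise. These are the weights used in \cite{JS}, multiplied by
$\theta(v+\eta)/\theta(v)$. On both sets of heights they satisfy the face Yang-Baxter
equation and the inversion relation \cite{JMO}. They are $1$-periodic in $v$, and
inspection of the three cases gives
\begin{equation}\label{Wprop}
W(v+\tau)=e^{2\pi i(x(\lambda,\mu)-x(\lambda',\mu'))}\,W(v),\qquad
\Res_{v=0}W(v)=\frac{\theta(\eta)}{\theta'(0)}\,\delta_{\mu\lambda'} .
\end{equation}

\section{Quantum factorization}

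Let $\B$ be a unital Banach algebra, and let $\sigma$ denote the spectrum. Let $D$ be
an open disc centred at $0$, of radius less than half the shortest period in $\Gamma$.

\paragraph{\it Definition:} A \emph{Lax datum} consists of an invertible $X\in\B$ and
holomorphic functions $m_-:\C\setminus\Gamma\to\B$ and $m_+:D\to\B$ such that
\begin{enumerate}
\item[(a)] $\sigma(X)\cap p^n\sigma(X)=\emptyset$ for all integers $n\ne0$;
\item[(b)] $m_-(u+1)=m_-(u)$ and $m_-(u+\tau)=Xm_-(u)X^{-1}$;
\item[(c)] $[m_+(u),m_-(u)]=0$ on $D\setminus\{0\}$.
\end{enumerate}
Its \emph{jump} is $J(u)=\exp t\bigl(m_+(u)-m_-(u)\bigr)$.

\paragraph{\it Definition:} A \emph{factorization} of $J$ is a triple $(g_-,g_+,Y)$.
Here $g_-$ and $g_+$ are holomorphic functions with invertible values, on
$\C\setminus\Gamma$ and $D$ respectively. The constant $Y\in\B$ is invertible, with
$\sigma(Y)\cap p^n\sigma(X)=\emptyset$ for $n\ne0$. We require
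\begin{equation}\label{RH}
g_+^{-1}g_-=J,\qquad g_-(u+1)=g_-(u),\qquad g_-(u+\tau)=Y\,g_-(u)\,X^{-1}.
\end{equation}
The monodromy $Y$ is one of the unknowns.

\medskip
Call $y\in\C$ \emph{regular} if $e^{2\pi iy}\notin p^{\Z}\sigma(X)$. Write formally
$X=e^{2\pi ix}$. Since $\phi(u,y-x)$ is $1$-periodic in $x$, the holomorphic functional
calculus of $X$ defines
\[
S(u)=\phi(u,y-x)\in\B
\]
for regular $y$. This function is $1$-periodic, has a simple pole with residue $1$ at
$u=0$, and satisfies $S(u+\tau)=e^{-2\pi iy}XS(u)$.

\begin{thm}[Main theorem]\label{main}
Let $(X,m_\pm)$ be a Lax datum, and let $t$ be any complex number.
\begin{enumerate}
\item[(i)] The factorizations of $J$ are exactly the triples
\[
g_\pm=C\,e^{-tm_\pm},\qquad Y=CXC^{-1},
\]
where $C\in\B$ is an invertible constant.
\item[(ii)] For regular $y$ there is exactly one holomorphic
$\psi:\C\setminus\Gamma\to\B$ such that
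\begin{equation}\label{lin}
\begin{split}
&\psi(u+1)=\psi(u),\qquad \psi(u+\tau)=e^{-2\pi iy}X\psi(u),\\
&J(u)\psi(u)-1/u\quad\text{is holomorphic at }u=0 .
\end{split}
\end{equation}
With $Q=1-J$ it is given by
\begin{equation}\label{series}
\psi(u)=S(u)+\sum_{n\ge1}\Res_{v_1=0}\cdots\Res_{v_n=0}
S(u-v_1)Q(v_1)S(v_1-v_2)\cdots Q(v_n)S(v_n).
\end{equation}
The residue in $v_n$ is taken first. The $n$-th term is $O(t^n)$, and the sum is read
as a power series in $t$. This power series converges for all $t$.
\item[(iii)] Let $\B$ be the algebra of bounded operators on a Banach space $\K$, and
let $H$ be a bounded operator on a Banach space $\V$. Suppose that bounded maps
$\be:\V\to\K$, $\bw:\K\to\V$ and a point $u_*\notin\Gamma$ satisfy
\begin{equation}\label{ew}
m_+(0)\,\be=\be H,\qquad \bw\,m_-(u_*)=H\bw .
\end{equation}
Then $e^{tH}\bigl(\bw S(u_*)\be\bigr)e^{-tH}=\bw\,\psi(u_*)\,\be$.
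\end{enumerate}
\end{thm}

\paragraph{\it Proof:} We use Rosenblum's lemma: if $AZ=ZB$ and
$\sigma(A)\cap\sigma(B)=\emptyset$, then $Z=0$. (Apply $f(A)Z=Zf(B)$ with $f=1$ near
$\sigma(A)$ and $f=0$ near $\sigma(B)$.)
\begin{enumerate}
\item[(i)] The stated triples are factorizations by (a), (b) and (c). Conversely, given
a factorization, put $Z=g_-e^{tm_-}$. On $D\setminus\{0\}$ we have $Z=g_+e^{tm_+}$, so
$Z$ is holomorphic at $0$. Also $Z(u+1)=Z(u)$ and $Z(u+\tau)=YZ(u)X^{-1}$, so $Z$ is
entire. Write $Z=\sum_nZ_ne^{2\pi inu}$. Then
\begin{equation}\label{four}
YZ_n=p^nZ_nX .
\end{equation}
The lemma gives $Z_n=0$ for $n\ne0$. Thus $Z$ is an invertible constant $C$, and
$Y=CXC^{-1}$.

\item[(ii)] The function
\begin{equation}\label{psi}
\psi(u)=e^{tm_-(u)}\,S(u)\,e^{-tm_+(0)}
\end{equation}
has the required quasi-periodicity by (b). By (c),
$J\psi=e^{tm_+(u)}S(u)e^{-tm_+(0)}$, which has a simple pole with residue $1$. So
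$\psi$ solves (\ref{lin}).

Let $\delta$ be the difference of two solutions. Then
$Z=e^{-tm_-}\delta=e^{-tm_+}J\delta$ is entire and $1$-periodic, and
$Z(u+\tau)=e^{-2\pi iy}XZ(u)$. Hence $(p^n-e^{-2\pi iy}X)Z_n=0$ for all $n$. As $y$ is
regular, $Z=0$.

For $u\notin\Gamma$ the function $v\mapsto S(u-v)\psi(v)$ is doubly periodic. Modulo
$\Gamma$ it is singular only at $v=0$ and $v=u$, and its residue at $v=u$ is
$-\psi(u)$. Therefore $\Res_{v=0}S(u-v)\psi(v)=\psi(u)$. The last condition in
(\ref{lin}) gives $\Res_{v=0}S(u-v)J(v)\psi(v)=S(u)$. Subtracting, we get
\[
\psi(u)=S(u)+\Res_{v=0}S(u-v)Q(v)\psi(v).
\]
Since $Q=O(t)$, iteration shows that (\ref{series}) is the Taylor series of $\psi$ in
$t$. It converges everywhere because (\ref{psi}) is entire in $t$.

\item[(iii)] By (\ref{ew}), $\bw e^{tm_-(u_*)}=e^{tH}\bw$ and
$e^{-tm_+(0)}\be=\be\,e^{-tH}$. Insert this in (\ref{psi}). \hfill$\square$
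\end{enumerate}

\paragraph{\it Remark:} The problems (\ref{RH}) and (\ref{lin}) involve only $X$ and
$J$. The separate operators $m_\pm$ occur only in the proof. Conditions (b), (c) and
(\ref{ew}) are preserved under sums and products of mutually commuting data with the
same $X$. So the results below extend from linear combinations of the basic
Hamiltonians to polynomials in them.

\section{Dynamical operators}

We first apply the theorem to face models. Fix one of the two sets of heights and a
length $n$ divisible by $N$. Consider paths $P=(\lambda^0,\dots,\lambda^n)$ with
$\lambda^n=\lambda^0+\frac{n\eta}{N}(1,\dots,1)$. These are the closed paths of
$sl(N)$ heights, with the trace part of the heights retained. Let $\K$ be the $\ell^2$
space on these paths. Let $X$ be multiplication by
$e^{2\pi ix(\lambda^0,\lambda^1)}$, an observable of the heights on the first edge.

\paragraph{\it Transfer matrix and Lax operator.} Fix inhomogeneities $u_2,\dots,u_n$,
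and let the first inhomogeneity be a variable $u$. The row transfer matrix is
\[
m(v;u)_{P'P}=W(\lambda^0,\lambda^1;\lambda'^0,\lambda'^1|v-u)
\prod_{k=2}^nW(\lambda^{k-1},\lambda^k;\lambda'^{k-1},\lambda'^k|v-u_k).
\]
It is a bounded operator: the weights are bounded on the set of heights, and each row
and column has a bounded number of non-zero entries. The Yang-Baxter equation and the
inversion relation give
\begin{equation}\label{comm}
[m(v;u),m(v';u)]=0
\end{equation}
by Baxter's argument \cite{Bax}. That argument applies to our paths because the weights
depend only on differences $\lambda_{ij}$. From (\ref{Wprop}) we obtain
\begin{equation}\label{mprop}
m(v;u+\tau)=Xm(v;u)X^{-1},\qquad
\Res_{v=u}m(v;u)=\frac{\theta(\eta)}{\theta'(0)}\,L(u),
\end{equation}
where
\[
L(u)_{P'P}=\delta_{\lambda^1\lambda'^0}
\prod_{k=2}^nW(\lambda^{k-1},\lambda^k;\lambda'^{k-1},\lambda'^k|u-u_k).
\]
Thus $L(u)$ is the monodromy matrix of $n-1$ faces, with the first edge as auxiliary
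space.

\paragraph{\it Hamiltonians.} Give the first inhomogeneity its physical value $u_1$,
where either $u_1=0$ or $u_1\notin\Gamma$. For $f$ meromorphic near $0$ let
\[
H=\Res_{v=0}f(v)\,m(v;u_1).
\]
Since all inhomogeneities may be shifted together, this covers every Laurent
coefficient of the transfer matrix at every point. Choose $D$ so small that
$D\setminus\{0\}$ contains no pole of $f$ and no point of $u_k+\Gamma$, $k\ge2$.

\begin{thm}\label{face}
For every $t\in\C$ the function
\[
J(u)=\exp\Bigl(t\,\frac{\theta(\eta)}{\theta'(0)}\,f(u)L(u)\Bigr)
\]
has exactly one factorization normalized by $g_-(u_1)=1$ if $u_1\notin\Gamma$, or by
$g_+(0)=1$ if $u_1=0$. It solves the Heisenberg equations:
\[
X(t)=Y,\qquad L(u,t)=g_\pm(u)L(u)g_\pm(u)^{-1}.
\]
\end{thm}

\paragraph{\it Proof:} Put
\[
m_-(u)=\Res_{v=0}f(v)m(v;u),\qquad
m_+(u)=\frac1{2\pi i}\oint_{|v|=r}f(v)m(v;u)\,dv,
\]
where the circle lies in $D$ and $r>|u|$. These functions are holomorphic on
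$\C\setminus\Gamma$ and on $D$ respectively. By (\ref{mprop}),
$m_+-m_-=\frac{\theta(\eta)}{\theta'(0)}fL$, and (b) holds. By (\ref{comm}), the
operators $m_+(u)$, $m_-(u)$ and $L(u)$ commute.

In the restricted case $X$ is unitary. In the unrestricted case its spectrum lies on the
circles of radii $e^{-2\pi\im\lambda_i^\circ}$. So (a) holds in both cases.

Finally, $H=m_-(u_1)$ if $u_1\notin\Gamma$, and $H=m_+(0)$ if $u_1=0$. The
normalization in Theorem~\ref{main}(i) is therefore equivalent to $C=e^{tH}$. Both
formulas follow. \hfill$\square$

\section{The Lax pair}

We now turn to the Ruijsenaars model with $N\ge2$. Here the Lax operator acts on a larger
space than the Hamiltonian does, and we need the maps $\be$ and $\bw$. We assume
$\eta\ne0$ and
\[
k\gamma\notin\Gamma,\qquad k\gamma-\eta\notin\Gamma\qquad(k=1,\dots,N).
\]
For disjoint sets of indices write $A(I|I')=\prod_{j\in I,\,l\in I'}a(x_j-x_l)$, so that
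$H_k=\sum_{|I|=k} A(I|I^c)T_I$. For $j\in I$ and $i\notin I$ put
\[
b_{I,j}=A(I\setminus j\,|\,j),\qquad B_{I,i}=A(I\,|\,I^c\setminus i).
\]
Define $N\times N$ matrices $L_k(u)$ and $K_k(u)$ as follows. All sums run over sets
with $|I|=k$, and $i\ne j$.
\begin{equation}\label{LK}
\begin{aligned}
(L_k)_{ii}&=\sum_{I\ni i}A(I|I^c)\,T_I,\\
(L_k)_{ij}&=\kappa\sum_{I\ni j,\ I\not\ni i}
 \phi(u+k\gamma,x_j-x_i)\,b_{I,j}B_{I,i}\,T_I,\\
(K_k)_{ii}&=\sum_{I\not\ni i}B_{I,i}\prod_{l\in I}a(x_l-x_i+\eta)\,T_I,\\
(K_k)_{ij}&=-\kappa\sum_{I\ni j,\ I\not\ni i}
 \phi(u+k\gamma,x_j-x_i+\eta)\,b_{I,j}B_{I,i}\,T_I .
\end{aligned}
\end{equation}
In particular $K_N=0$, $L_N=H_N\cdot1$, and $L_1$ is the usual Lax matrix,
\[
(L_1)_{ij}=\frac{\phi(u,x_j-x_i+\gamma)}{\phi(u,\gamma)}\,A(j|j^c)\,T_j
\qquad\text{for all }i,j .
\]

\begin{lem}\label{commute}
For fixed $u$, all the matrices $L_k(u)$ and $K_l(u)$ commute with each other.
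\end{lem}
The proof is given in the appendix. Now set
\[
m_+^{(k)}=K_k+L_k,\qquad m_-^{(k)}=K_k+\rho_kL_k,\qquad
\rho_k(u)=\frac{\theta(u+\eta)\,\theta(k\gamma)}{\theta(u)\,\theta(k\gamma-\eta)} .
\]
Let $X=\diag(e^{2\pi ix_j})$ and $\be=(1,\dots,1)^T$. Let $\bw$ be the row with entries
$w_i=\prod_{l\ne i}a(x_l-x_i)$. Choose $D$ disjoint from the sets $-k\gamma+\Gamma$.

\begin{lem}\label{data}
The function $m_+^{(k)}$ is holomorphic on $D$. The function $m_-^{(k)}$ is holomorphic
on $\C\setminus\Gamma$ and satisfies {\rm(b)}. Moreover
\begin{gather}
m_+^{(k)}(0)\,\be=\be H_k,\qquad \bw\,m_-^{(k)}(-N\gamma)=H_k\bw,\label{int}\\
-\kappa\,\bw S(-N\gamma)\be=\prod_{j}a(x_j-y).\label{gen}
\end{gather}
\end{lem}

\paragraph{\it Proof:} The only poles of $K_k$ and $L_k$ are on $-k\gamma+\Gamma$. Their
residues at $u=-k\gamma$ are opposite, and $\rho_k(-k\gamma)=1$. So $m_-^{(k)}$ is
regular at this point.

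Conjugation by $X$ multiplies a term with shift $T_I$ in the entry $(i,j)$ by
$e^{2\pi i(x_i-x_j)}$, and by a further $e^{-2\pi i\eta}$ if $j\in I$. For each of the
four kinds of terms in $K_k+\rho_kL_k$, this is exactly its multiplier under
$u\mapsto u+\tau$. This proves (b), and it excludes poles at the translates of
$-k\gamma$.

Next take $u=0$ and consider the coefficient of $T_I$ in the sum of the $i$-th row. For
$L_k$ it is $A(I|I^c)$ if $i\in I$. If $i\notin I$, it is $B_{I,i}A(I|i)=A(I|I^c)$ by
(\ref{pf}) with $y=x_i$. For $K_k$ it vanishes, by (\ref{pf}) with $y=x_i-\eta$. This
is the first identity in (\ref{int}).

The second identity is clear for $k=N$, since $\rho_N(-N\gamma)=1$ and $H_N$ commutes
with $w_i$. Let $k<N$ and $u=-N\gamma$. Then
\[
\phi(u+k\gamma,z)=-\phi((N-k)\gamma,-z),\qquad
w_iB_{I,i}=A(I|I^c)\,b_{I^c,i}\quad(i\notin I).
\]
We apply (\ref{pf}) to the variables $x_i$, $i\in I^c$. The shift $T_I$ occurs in
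$(\bw L_k)_j$ only for $j\in I$, and its coefficient is
\[
A(I|I^c)\bigl(w_j-b_{I,j}A(I^c|j)\bigr)=0 .
\]
Its coefficient in $(\bw K_k)_j$ is $A(I|I^c)$ times
\[
b_{I^c,j}\prod_{l\in I}a(x_l+\eta-x_j)\quad(j\notin I),\qquad
b_{I,j}\prod_{l\notin I}a(x_l-x_j-\eta)\quad(j\in I).
\]
In both cases the displayed expression equals $T_Iw_jT_I^{-1}$. Hence $\bw L_k=0$ and
$\bw K_k=H_k\bw$.

Finally, (\ref{gen}) is (\ref{pf}) with $k=N$. \hfill$\square$

\medskip
It follows from Lemma~\ref{commute} that the flow of $H_k$ has the Lax form
$dL_l/dt=[M^\pm,L_l]$ with $M^\pm=H_k-m_\pm^{(k)}$. We integrate it in three settings.

\paragraph{\it (A) Formal setting.} Here $\eta$ is complex. The algebra $\B$ consists of
power series in $t$ whose coefficients are matrices of difference operators, meromorphic
in $x$ and in an independent variable $y$. A function of $u$ is called holomorphic if
each of its coefficients is a holomorphic function of $(u,x,y)$ divided by an entire
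function of $(x,y)$, with finitely many shifts at each order in $t$. In a factorization
we require $g_\pm\equiv1$ and $Y\equiv X$ modulo $t$, in place of the condition on
spectra.

\paragraph{\it (B) The infinite graph.} Here $\eta$ is real and
$\V=\ell^2(x^\circ+\eta\Z^N)$, where
\[
\im x_1^\circ<\dots<\im x_N^\circ<\im x_1^\circ+\im\tau .
\]
We take $\K=\C^N\otimes\V$. All coefficients are regular and periodic on
$x^\circ+\mathbb{R}^N$, so all our operators are bounded. The spectrum of $X_j$ lies on
the circle $|z|=e^{-2\pi\im x_j^\circ}$. These circles are distinct, and (a) holds. In a
factorization with diagonal $Y$ we require the spectrum of $Y_j$ to lie on the $j$-th
circle.

\paragraph{\it (C) The truncated graph.} Here $\gamma,\eta>0$, the ratio $\gamma/\eta$
is irrational, and $N\gamma+\ell\eta=1$ with $\ell$ a positive integer. On the lattice
$-\gamma(1,\dots,N)+\eta\Z^N$ no difference $x_j-x_l$ with $j\neq l$ lies in
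$\Z+\eta\Z$. So all coefficients are regular there.

Read indices modulo $N$, with the convention $x_{N+1}=x_1-1$, and put
$d_l=x_l-x_{l+1}-\gamma\in\eta\Z$. Then $a(x_{l+1}-x_l)=0$ exactly when $d_l=0$. Let
$\Lambda$ be the set where all $d_l\ge0$. Modulo the shift $H_N$, this is the finite
lattice of van Diejen and G\"orbe \cite{DG}. On that lattice $H_k+H_{N-k}$ is
self-adjoint for a suitable weight when $\tau$ is imaginary. We take
$\V=\ell^2(\Lambda)$. We take for $\K$ the $\ell^2$ space on the \emph{edges} of
$\Lambda$, that is, on the pairs $(i,x)$ with $x\in\Lambda$ and $d_i(x)>0$.

We must check that the operators restrict to these spaces. Let $(i,x)$ be an edge.
Suppose that the coefficient of $T_I$ in the entry $(i,j)$ of $K_k$ or $L_k$ is non-zero
at $x$, and let $x'$ be the shifted point. We claim that $(j,x')$ is an edge.
\begin{itemize}
\item If $d_l(x')<0$, then $l+1\in I$, $l\notin I$ and $d_l(x)=0$. Thus $l\ne i$, and
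the coefficient contains the factor $a(x_{l+1}-x_l)=0$, a contradiction. So
$x'\in\Lambda$.
\item Let $j\in I$. If $j+1\notin I$, then $d_j(x')=d_j(x)+\eta>0$. If $j+1\in I$, then
$d_j(x')=d_j(x)$. This is positive, because either $j=i$ or $b_{I,j}\neq0$.
\item Let $j\notin I$, so that $j=i$. If $i+1\notin I$, then $d_i$ is unchanged. If
$i+1\in I$, the coefficient contains $a(x'_{i+1}-x'_i)$, so $d_i(x')\ne0$.
\end{itemize}
The first argument also shows that $H_k$ restricts to $\Lambda$. For $x\in\Lambda$ we
have $w_i(x)=0$ unless $(i,x)$ is an edge, so $\bw$ restricts as well. Hence
Lemmas~\ref{commute} and \ref{data} hold for the restricted operators. The coefficients
of $H_k,K_k,L_k,\bw$ take finitely many values on $\Lambda$, so these operators are
bounded. The operator $X$ is unitary, so (a) holds.

\begin{thm}\label{ruij}
Let $H=\sum_kc_kH_k$ with $c_k\in\C$, and let
\begin{equation}\label{jump}
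J(u)=\exp\Bigl(t\sum_kc_k\bigl(1-\rho_k(u)\bigr)L_k(u)\Bigr).
\end{equation}
In settings {\rm(B)} and {\rm(C)} let $t$ be any complex number and let $y$ be regular.
\begin{enumerate}
\item[(i)] In all three settings the linear problem {\rm(\ref{lin})} has exactly one
solution $\psi$. It is given by {\rm(\ref{series})}, and
\begin{equation}\label{formula}
e^{tH}\prod_{j=1}^N\frac{\theta(x_j-y+\gamma)}{\theta(x_j-y)}\ e^{-tH}
=-\kappa\,\bw\,\psi(-N\gamma)\,\be .
\end{equation}
\item[(ii)] Consider setting {\rm(B)}, or setting {\rm(A)} with
$n\tau\notin\Z+\eta\Z$ for all integers $n\ne0$. Then $J$ has exactly one factorization
with $Y$ diagonal and $g_+(0)\be=\be$. It satisfies
\[
Y=\diag\bigl(e^{2\pi ix_j(t)}\bigr),\qquad L_k(u,t)=g_\pm(u)L_k(u)g_\pm(u)^{-1}.
\]
\end{enumerate}
\end{thm}

\paragraph{\it Proof:} Put $m_\pm=\sum_kc_km_\pm^{(k)}$. By Lemmas~\ref{commute} and
\ref{data}, in settings (B) and (C) this is a Lax datum with jump (\ref{jump}). It
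satisfies (\ref{ew}) with $u_*=-N\gamma$.

Theorem~\ref{main} also holds in setting (A), with residues and Fourier series taken
coefficient by coefficient. Only the vanishing of the $Z_n$ needs a new argument. In
part (ii) of that theorem, $p^n-e^{-2\pi iy}X$ is an invertible diagonal matrix. In
part (i), suppose $Z_n\ne0$. By (\ref{four}), its lowest non-zero coefficient $z$ in $t$
satisfies $Xz=p^nzX$. If $z_{ij}$ contains the shift by $\eta\mu$, $\mu\in\Z^N$, then
\begin{equation}\label{res}
e^{2\pi ix_i}=p^ne^{2\pi i(x_j+\eta\mu_j)} .
\end{equation}
This forces $i=j$ and $n\tau+\eta\mu_j\in\Z$. Under our hypothesis on $\tau$ it follows
that $n=0$.
\begin{enumerate}
\item[(i)] Apply Theorem~\ref{main}(ii),(iii) and use (\ref{gen}).
\item[(ii)] By Theorem~\ref{main}(i), every factorization can be written as
\[
g_\pm=C'e^{tH}e^{-tm_\pm},\qquad YC'=C'X(t).
\]
By (\ref{int}), $g_+(0)\be=C'\be$. So the choice $C'=1$ meets both conditions. It gives
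the stated formulas, because $m_\pm$ commute with $L_k$.

Conversely, let $Y$ be diagonal. Then $Y_iC'_{ij}=C'_{ij}X_j(t)$. For $i\ne j$ this
implies $C'_{ij}=0$, by Rosenblum's lemma in (B) and by (\ref{res}) with $n=0$ in (A).
Now $C'\be=\be$ gives $C'=1$. \hfill$\square$
\end{enumerate}

\paragraph{\it Remark:} Part (ii) gives the momenta as well as the coordinates, since
$(L_1)_{jj}=A(j|j^c)T_j$.

\paragraph{\it Remark:} The step $\eta$ plays the role of Planck's constant, and the
classical time is $s=\eta t$. The operator $e^{sH/\eta}$ is singular at $\eta=0$. The
jump (\ref{jump}) is not, because the coefficients of $L_k$ do not depend on $\eta$ and
\[
\lim_{\eta\to0}\frac{1-\rho_k(u)}{\eta}
=-\frac{\theta'(u)}{\theta(u)}-\frac{\theta'(k\gamma)}{\theta(k\gamma)} .
\]
So at each order in $s$, every term of (\ref{series}) is regular at $\eta=0$. The
classical problem is obtained by setting $\eta=0$ and letting the $T_j$ commute with
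the coordinates.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Lemma~\ref{commute} by the method of \cite{KH,Cha}. On meromorphic functions of
$x$, let $s_i$ exchange $x_i$ and $x_{i+1}$, and put
\begin{gather*}
R_i(\alpha)=a(x_i-x_{i+1})\,s_i-\kappa\,\phi(\alpha,x_i-x_{i+1}),\\
(\pi f)(x)=f(x_N+\eta,x_1,\dots,x_{N-1}).
\end{gather*}
The $R_i$ are the operators of Shibukawa and Ueno \cite{SU}. They satisfy
\begin{gather}
R_i(\alpha)R_{i+1}(\alpha+\beta)R_i(\beta)
=R_{i+1}(\beta)R_i(\alpha+\beta)R_{i+1}(\alpha),\label{ybe}\\
R_i(\alpha)R_i(-\alpha)=a(\alpha)a(-\alpha).\label{unit}
\end{gather}
On comparing the coefficients of each permutation, these relations reduce to the
classical identities
\begin{align*}
&\phi(\alpha,x)\phi(\beta,z)
=\phi(\alpha,x-z)\phi(\alpha+\beta,z)+\phi(\beta,z-x)\phi(\alpha+\beta,x),\\
&\phi(\alpha,x)\phi(\alpha,-x)=\wp(\alpha)-\wp(x),\\
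&\phi(\alpha,x)\phi(\beta,x)\phi(\alpha+\beta,z)
-\phi(\alpha,z)\phi(\beta,z)\phi(\alpha+\beta,x)\\
&\qquad=\bigl(\wp(x)-\wp(z)\bigr)\phi(\alpha+\beta,x+z).
\end{align*}
Also $R_i$ and $R_j$ commute for $|i-j|>1$, and
\begin{equation}\label{pi}
\pi R_{i+1}(\alpha)=R_i(\alpha)\pi,\qquad \pi^2R_1(\alpha)=R_{N-1}(\alpha)\pi^2 .
\end{equation}

\paragraph{\it Commuting words.} Attach labels $\xi_1,\dots,\xi_N$ to the positions
$1,\dots,N$, and read a word in the $R_i$ and $\pi$ from right to left. The letter $R_i$
takes as its parameter the label at $i$ minus the label at $i+1$, and it exchanges these
two labels. The letter $\pi$ moves the first label to the end and the others one step to
the left.

For generic labels, divide $R_i(\alpha)$ by $a(\alpha)$. The relations above then become
the defining relations of the extended affine symmetric group $S_N\ltimes\Z^N$. So the
normalized operator of a word depends only on the group element and the initial labels.
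A word that returns every label to its place represents a translation. Hence any two
such words commute. The scalar factors do not affect this, so the unnormalized words
commute too. By continuity they commute whenever $\xi_i-\xi_j\notin\Gamma$ for all
$i\ne j$.

\paragraph{\it Exchange of strings.} Call a block of consecutive positions a
\emph{string} for $f$ if $f$ is symmetric in these arguments and the labels decrease by
$\gamma$ at each step. Note that
\[
R_i(\gamma)=a(x_i-x_{i+1})(s_i-1),\qquad R_i(-\gamma)=(1+s_i)\,a(x_{i+1}-x_i).
\]
Let $f$ have adjacent strings of lengths $k$ (left) and $n$ (right). We number their
positions $1,\dots,k+n$. Let $E$ be the reduced word, of length $kn$, that exchanges the
two blocks.

Suppose that $i,i+1$ lie in one block and are moved to $i',i'+1$. By (\ref{ybe}),
$R_{i'}(\gamma)E=E'R_i(\gamma)$, where $E'$ is the same exchange with these two labels
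swapped. So $R_{i'}(\gamma)Ef=0$, and both blocks are strings for $Ef$.

Now $Ef$ is a combination of the functions $f(x_{I^c}\,|\,x_I)$ with $|I|=n$, and its
symmetries permute the coefficients. The term with $I=\{1,\dots,n\}$ arises only from
the summand containing $s_i$ in every factor. Its coefficient is $A(I|I^c)$. We need
three cases.
\begin{enumerate}
\item Let $k=1$, with label $\xi$, and let $\xi'$ be the last label of the right string.
Then $E=R_n\cdots R_1$. The term with first argument $x_n$ arises only from
$s_{n-1}\cdots s_1$ and the scalar part of $R_n$. By symmetry in $x_1,\dots,x_n$,
\begin{align*}
Ef={}&\prod_{l\le n}a(x_l-x_{n+1})\,f(x_{n+1}|\cdots)\\
&-\kappa\sum_{j\le n}\phi(\xi-\xi',x_j-x_{n+1})
\prod_{l\le n,\,l\ne j}a(x_l-x_j)\,f(x_j|\cdots).
\end{align*}
\item Let $n=1$, with label $\xi$, and let $\xi'$ be the first label of the left string.
Then $E=R_1\cdots R_k$, and in the same way
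\begin{align*}
Ef={}&\prod_{l\ge2}a(x_1-x_l)\,f(\cdots|x_1)\\
&+\kappa\sum_{j\ge2}\phi(\xi-\xi',x_j-x_1)
\prod_{l\ge2,\,l\ne j}a(x_j-x_l)\,f(\cdots|x_j).
\end{align*}
\item Suppose that after the exchange all $k+n$ labels decrease by $\gamma$ at each
step. The last letter applied in $E$ is then $R_n(-\gamma)$. So $Ef$ is symmetric in all
$k+n$ variables, and
\[
Ef=\sum_{|I|=n}A(I|I^c)\,f(x_{I^c}\,|\,x_I).
\]
\end{enumerate}

\paragraph{\it The words for $K_k$ and $L_k$.} Take the labels
$(u,-\gamma,\dots,-(N-1)\gamma)$ with $u$ generic. Let $f(x_1|x_2,\dots,x_N)$ be
symmetric in its last $N-1$ arguments, and form the vector $f_i=f(x_i|\cdots)$.

For $K_k$ with $k<N$, first exchange position $1$ with the string $2,\dots,k+1$. This is
case 1 with $\xi-\xi'=u+k\gamma$. Then apply $\pi^k$. Finally exchange the strings
$2,\dots,N-k$ and $N-k+1,\dots,N$, which is case 3. The result is
\[
\sum_{I\not\ni1,\ |I|=k}B_{I,1}\Bigl[\prod_{l\in I}a(x_l+\eta-x_1)\,T_If_1
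-\kappa\sum_{j\in I}\phi(u+k\gamma,x_j+\eta-x_1)\,b_{I,j}\,T_If_j\Bigr].
\]
This is $(K_kf)_1$.

For $L_k$, first apply $\pi^k$. Then exchange the string $1,\dots,N-k$ with position
$N-k+1$. This is case 2 with $\xi-\xi'=u+k\gamma$. Finally exchange the strings
$2,\dots,N-k+1$ and $N-k+2,\dots,N$, which is case 3. The result is
\[
\sum A(U|U')\Bigl[A(1|U')\,T_{U\cup1}f_1
+\kappa\sum_{j\in U'}\phi(u+k\gamma,x_j-x_1)\,A(j|U'\setminus j)\,T_{U\cup j}f_j\Bigr],
\]
summed over the decompositions $\{2,\dots,N\}=U\sqcup U'$ with $|U|=k-1$. For $I=U\cup j$
we have $A(U|U')A(j|U'\setminus j)=b_{I,j}B_{I,1}$. So the result is $(L_kf)_1$.

Both words return every label to its place, so all these words commute. They preserve
symmetry in $x_2,\dots,x_N$. The matrices (\ref{LK}) are equivariant under permutations
of the particles, so their other rows give the other components of the resulting
vectors. Hence the commutator of any two of the matrices annihilates every vector
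$(f_i)$ of the above form.

For generic $x$, the values $f_j(x+\eta\mu)$ for finitely many distinct pairs $(j,\mu)$
can be prescribed arbitrarily, with $f$ a polynomial. Therefore the commutator is zero.
By continuity this holds for all $u$ at which the matrices are defined.
\hfill$\square$

\end{document}
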